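\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Pinned distances in planar sets with no four points on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\E$ be a set of $n$ points in the plane with no four on a circle. Each point of $\E$ has at least $(n-1)/3$ distinct distances to the others, and a problem of Erd\H{o}s asks whether some point must have at least $(1/3+c)n$, for an absolute constant $c>0$ and all large $n$. We prove that this holds for a positive proportion of the points. No restriction is placed on the number of collinear points.
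\end{abstract}

\section{Introduction}

Let $\E$ be a set of $n$ points in $\R^2$. For $a\in\E$, the distance set pinned at $a$ and the full distance set are
\[\Delta_a(\E):=\{|a-x|\colon x\in\E\setminus\{a\}\},\qquad \Delta(\E):=\bigcup_{a\in\E}\Delta_a(\E).\]
Guth and Katz \cite{GK} showed that $|\Delta(\E)|\gg n/\log n$. For pinned distances, Katz and Tardos \cite{KT} obtained $\max_a|\Delta_a(\E)|\gg n^{0.864}$, and the exponent was recently raised to $1-o(1)$ in \cite{OA}. We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for an absolute constant $C$, and a subscript indicates a parameter on which $C$ may depend.

The square grid shows that a linear bound requires a further assumption. If no four points of $\E$ lie on a circle, then each distance from $a$ occurs at most three times, so
\begin{equation}\label{trivial}
|\Delta_a(\E)|\ge \frac{n-1}{3}\qquad\text{for every } a\in\E.
\end{equation}
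Erd\H{o}s \cite{Er} and Erd\H{o}s and Pach \cite{EP} asked whether there is a constant $c>0$ such that
\begin{equation}\label{question}
\max_{a\in\E}|\Delta_a(\E)|\ge\left(\frac13+c\right)n
\end{equation}
for large $n$ when, in addition, no three points are collinear. The same question with no assumption about lines is part of Problem 654 in the collection of Erd\H{o}s's problems \cite{Bl}.

The constant $1/3$ has been improved in some neighbouring problems. For the vertices of a convex polygon, Dumitrescu \cite{Du} proved that
\[\max_{a\in\E}|\Delta_a(\E)|\ge \frac{13}{36}n-O(1),\]
and Nivasch, Pach, Pinchasi, and Zerbib \cite{NPPZ} increased this constant slightly. For the full distance set, McKenna \cite{Mc} obtained
\[|\Delta(\E)|\ge\left(\frac13+\frac1{40}\right)n\]
for large sets with no three points on a line and no four on a circle, and Bhowmick \cite{Bh} obtained the constant $1/3+1/200$ when only collinear triples are forbidden. These last two proofs compare the distances seen from different points, all of which come from one list of about $n/3$ numbers. In the pinned problem there is no such common list, and we know of no earlier improvement of the constant in \eqref{trivial} for $\max_a|\Delta_a(\E)|$.

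\bigskip
\begin{remark}
Problem 654 also asks whether the constant in \eqref{question} can be taken to be $1-o(1)$. This is false: a construction in \cite{Fe} has no four points on a circle and at most $3n/4$ distances from each point. Its points lie on two lines, so lines with many points have a real effect on the problem.
\end{remark}

In this paper we prove \eqref{question} with no assumption about lines. Consider a circle whose centre is a point of $\E$. We call it \textit{full} if it contains three points of $\E$, and \textit{deficient} if it contains one or two.

\bigskip
\begin{theorem}\label{main}
There are absolute constants $c>0$ and $n_0$ with the following property. If $\E\subset\R^2$ has $n\ge n_0$ points, no four of them on a circle, then $\E$ has at least $cn^2$ deficient circles.
\end{theorem}

This answers both forms of the question \eqref{question}.

\bigskip
\begin{corollary}\label{pinned}
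There is an absolute constant $c'>0$ with the following property. If $n$ is sufficiently large and $\E\subset\R^2$ has $n$ points, no four of them on a circle, then at least $c'n$ points $a\in\E$ satisfy
\[|\Delta_a(\E)|\ge\left(\frac13+c'\right)n.\]
\end{corollary}

To prove Theorem \ref{main}, we suppose that almost all circles are full, and we look at the largest and the smallest circles around each point. The largest circles force a positive proportion of $\E$ to be nearly in convex position. A small circle around one of these points then typically meets $\E$ in only two places. Two of its three points are in the same place, and they form the base of an isosceles triangle. We show that there are too few such bases to carry all of these triangles.

Isosceles triangles will be counted as incidences between points and a multiset of perpendicular bisectors, as in the work of Lund, Sheffer, and de Zeeuw \cite{LSZ}, Lund and Petridis \cite{LP}, and Iosevich, Koh, and Pham \cite{IKP}. In our setting, all pairs with a common bisector are collinear. This controls the multiplicities except for bases on very rich lines, which we treat by a separate convexity argument.

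\bigskip
\begin{remark}
The constants given by the proof are very small, and we have not computed them. The best constant in \eqref{question} remains unknown. The hypothesis on circles is used only in two ways: no point of $\E$ is equidistant from four others, and $\E$ contains no isosceles trapezoid (rectangles included). We do not know whether the first condition alone is enough.
\end{remark}

\section{Proof of Theorem \ref{main}}

From now on, $\E$ is a set of $n$ points with no four on a circle, and $D(a,r)$ is the closed disk with centre $a$ and radius $r$. The \textit{chords} of a full circle are the three pairs formed by its points in $\E$. We begin with three counting lemmas, for which we need the Szemer\'edi--Trotter theorem.

\bigskip
\begin{theorem}[\cite{ST}]\label{st}
The number of incidences between $m$ points and $N$ lines in $\R^2$ is $\ll m^{2/3}N^{2/3}+m+N$. For $t\ge2$, the number of lines containing at least $t$ of the $m$ points is $\ll m^2/t^3+m/t$.
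\end{theorem}

In the three lemmas, we are given numbers $L\ge2$ and $m\ge1$, and sets $A,B\subset\E$ with $|B|\le m$. A line is \textit{rich} if it contains at least $L\sqrt m$ points of $B$. The first lemma is standard.

\bigskip
\begin{lemma}\label{rich}
At most $2m/L^2$ points lie on two or more rich lines.
\end{lemma}
\begin{proof}
Put $s=\lfloor 2\sqrt m/L\rfloor+1$. Any $s$ rich lines would cover at least
\[sL\sqrt m-\binom s2\ge \frac{sL\sqrt m}{2}>m\]
points of $B$. Hence there are at most $2\sqrt m/L$ rich lines, and they have at most $2m/L^2$ intersection points.
\end{proof}

For a set $\PP$ of unordered pairs of distinct points of $B$, let
\[T(A,\PP):=|\{(a,\{x,y\})\in A\times\PP\colon |a-x|=|a-y|\}|.\]

\begin{lemma}\label{triangles}
If no pair of $\PP$ lies on a rich line, then
\[T(A,\PP)\ll_L |A|^{2/3}m^{2/3}|\PP|^{1/3}+|\PP|+|A|\sqrt m.\]
\end{lemma}
\begin{proof}
We may assume that $\PP$ is nonempty. For a line $\ell$, let $w(\ell)$ be the number of pairs in $\PP$ whose perpendicular bisector is $\ell$. Then
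\[T(A,\PP)=\sum_\ell w(\ell)\,|A\cap\ell|.\]
Two different pairs $\{x,y\}$ and $\{x',y'\}$ with bisector $\ell$ are disjoint, and they lie on a common line. Otherwise, the circle through $x,y,x'$ would be symmetric about $\ell$, and so it would also contain $y'$. Thus, if $w(\ell)>0$, the pairs counted by $w(\ell)$ lie on one line, which is not rich and contains at least $2w(\ell)$ points of $B$. In particular, $w(\ell)\le L\sqrt m$.

Let $j$ run over the powers of two with $1\le j\le L\sqrt m$, and let $N_j$ be the number of lines with $j\le w(\ell)<2j$. Each pair has one bisector, so
\begin{equation}\label{Nj1}
\sum_j jN_j\le|\PP|.
\end{equation}
Also, $jN_j$ is at most the number of pairs of $B$ on non-rich lines with at least $2j$ points of $B$. Summing the second bound of Theorem \ref{st} over the powers of two $t\in[2j,L\sqrt m]$ gives
\begin{equation}\label{Nj2}
jN_j\ll\sum_t t^2\left(\frac{m^2}{t^3}+\frac mt\right)\ll\frac{m^2}{j}+Lm^{3/2}\ll_L\frac{m^2}{j}.
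\end{equation}
By the first bound of Theorem \ref{st}, together with \eqref{Nj1} and \eqref{Nj2},
\begin{align*}
T(A,\PP)&\ll\sum_j j\left(|A|^{2/3}N_j^{2/3}+N_j+|A|\right)\\
&\ll_L|A|^{2/3}\sum_j\min\left\{j^{1/3}|\PP|^{2/3},\ j^{-1/3}m^{4/3}\right\}+|\PP|+|A|\sqrt m.
\end{align*}
Splitting the last sum at $j=m^2/|\PP|$ gives two geometric series, each of size $\ll m^{2/3}|\PP|^{1/3}$.
\end{proof}

For full circles, the restriction on rich lines can be removed at a small cost.

\bigskip
\begin{lemma}\label{circles}
Let $\PP$ be any set of pairs of distinct points of $B$. The number of full circles with centre in $A$ and all three chords in $\PP$ is at most
\[\frac{2|A|m}{L^2}+O_L\left(|A|^{2/3}m^{2/3}|\PP|^{1/3}+|\PP|+|A|\sqrt m\right).\]
\end{lemma}
\begin{proof}
A circle is determined by its centre and one of its points. By Lemma \ref{rich}, at most $2|A|m/L^2$ of the circles contain a point lying on two rich lines. The chords of any other circle span three distinct lines, any two of which meet on the circle, so at most one of these lines is rich. Such a circle is therefore determined by its centre and a chord not on a rich line. Now apply Lemma \ref{triangles} to the pairs of $\PP$ that are not on rich lines.
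\end{proof}

If Theorem \ref{main} is false, then there is a sequence of sets $\E$, each with no four points on a circle, such that $n=|\E|\to\infty$ and the number of deficient circles is $o(n^2)$. We call such a sequence \textit{extremal}. Along it,
\begin{equation}\label{mostfull}
|\{(a,x)\in\E^2\colon a\ne x,\ \text{the circle with centre $a$ through $x$ is deficient}\}|=o(n^2).
\end{equation}
The phrase ``for large $n$'' will mean for all sufficiently late members of the sequence, with the other parameters fixed.

We need two properties of extremal sequences, which are proved in Sections \ref{secshallow} and \ref{secdoubling}. The essential feature of the first is that $c_0$ does not depend on $\tau$.

\bigskip
\begin{theorem}\label{shallow}
There is an absolute constant $c_0>0$ such that the following holds for every extremal sequence and every fixed $0<\tau\le1/2$. For large $n$, at least $c_0n$ points $a\in\E$ lie on the boundary of a closed half-plane $H_a$ with $|\E\cap H_a|\le\tau n$.
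\end{theorem}

For $0<\beta<1$ and $a\in\E$, let $r_\beta(a)$ be the least $r$ such that $|\E\cap D(a,r)|\ge\beta n$. This radius is positive for large $n$, and the open disk with centre $a$ and radius $r_\beta(a)$ contains fewer than $\beta n$ points of $\E$.

\bigskip
\begin{theorem}\label{doubling}
For all $\eta,\epsilon>0$ there is $0<\beta<1$ such that the following holds for every extremal sequence. For large $n$, all but at most $\epsilon n$ points $a\in\E$ satisfy
\[|\E\cap D(a,4r_\beta(a))|\le\eta n.\]
\end{theorem}

Put $N_\beta(a):=(\E\cap D(a,r_\beta(a)))\setminus\{a\}$. The next lemma is the usual degree bound for nearest neighbour graphs.

\bigskip
\begin{lemma}\label{degree}
If $\beta n\ge18$, then each $x\in\E$ belongs to $N_\beta(a)$ for at most $7\beta n$ points $a\in\E$.
\end{lemma}
\begin{proof}
Cover the plane by six sectors of angle $60^\circ$ with apex $x$. Among the points $a$ in one sector with $x\in N_\beta(a)$, let $a_0$ be farthest from $x$. Each such $a$ satisfies $|a-a_0|\le|x-a_0|\le r_\beta(a_0)$. The disk $D(a_0,r_\beta(a_0))$ has fewer than $\beta n$ points of $\E$ in its interior and at most three on its boundary. The total is therefore at most $6(\beta n+3)\le7\beta n$.
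\end{proof}

Our last lemma is purely geometric. Let $V$ be the cone of nonzero vectors making an angle of at most $60^\circ$ with $(0,1)$.

\bigskip
\begin{lemma}\label{geometry}
Let $G\subset\R^2$. Suppose that each $a\in G$ is given a half-plane
\[H_a=\{y\colon (y-a)\cdot\nu_a\ge0\},\]
where the unit vector $\nu_a$ makes an angle of at most $10^\circ$ with $(0,1)$. Let $x\in\R^2$.
\begin{enumerate}
\item[(i)] For every $a\in G$, we have $a+V\subset H_a$ and $x+V\subset H_a\cup D(a,4|a-x|)$.
\item[(ii)] Let $\ell$ be a line through $x$, and let $\Pi$ be an open half-plane bounded by $\ell$. Let $S$ be the set of $a\in G\cap\Pi$ for which there is a point $y\in\ell$ with
\begin{equation}\label{witness}
y-x\in V,\qquad y\notin H_a,\qquad |x-y|\le|a-x|=|a-y|.
\end{equation}
Then $S\subset H_a\cup D(a,4|a-x|)$ for every $a\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $v\in V$ we have $v\cdot\nu_a\ge|v|\cos70^\circ\ge|v|/3$, which gives the first inclusion. If $|v|\ge3|a-x|$, then $(x+v-a)\cdot\nu_a\ge0$. Otherwise, $|x+v-a|\le4|a-x|$.

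(ii) Let $a,a'\in S$, and let $y,y'$ be the corresponding points in \eqref{witness}. Take orthonormal coordinates with origin $x$ in which $\ell$ is the second axis, its positive direction lies in $V$, and the first coordinate is positive on $\Pi$. Then
\[a=(s,h),\qquad y=(0,2h),\qquad a'=(s',h'),\qquad y'=(0,2h'),\]
with $s,h,s',h'>0$.

Suppose that $s'\ge2s$, and put $\lambda=s/s'\le1/2$. The point
\[q=\lambda a'+(1-\lambda)y=\big(s,\ \lambda h'+2(1-\lambda)h\big)\]
has second coordinate greater than $h$, so $q\in a+V\subset H_a$. The complement of $H_a$ is convex and contains $y$, so it cannot contain $a'$. Thus $a'\in H_a$.

Suppose instead that $s'<2s$. Since $2h'\le|a'-x|$ by \eqref{witness}, we have
\[|a'-x|\le\frac{2s'}{\sqrt3}<\frac{4s}{\sqrt3}\le3|a-x|.\]
Hence $a'\in D(a,4|a-x|)$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}:}
Suppose that there is an extremal sequence. Put $c_1=c_0/18$, and fix $L\ge2$ and a positive integer $I$ such that
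\begin{equation}\label{LI}
7\left(\frac{2}{L^2}+\frac3I\right)\le\frac{c_1}{14}.
\end{equation}
Let $C$ be a sufficiently large constant depending only on $L$. Starting from $\eta_0=1$, we define $\beta_i$ and $\eta_{i+1}$ for $0\le i<I$ as follows. Let $\beta_i$ be given by Theorem \ref{doubling} with $\eta=\eta_i/2$ and $\epsilon=c_1/2$. Then choose $\eta_{i+1}$ with
\begin{equation}\label{eta}
0<\eta_{i+1}\le\frac{\eta_i}{2},\qquad C\eta_{i+1}^{1/3}<\frac{c_1\beta_i}{14}.
\end{equation}
Finally, put $\tau=\eta_I$. None of these numbers depends on $n$, and we take $n$ large in terms of all of them.

Apply Theorem \ref{shallow}, and sort the inner normals of the half-planes into $18$ arcs of $20^\circ$. After rotating the plane, we obtain a set $G\subset\E$ with $|G|\ge c_1n$ whose half-planes $H_a$ are as in Lemma \ref{geometry} and satisfy $|\E\cap H_a|\le\tau n$.

We use rich lines with $B=\E$ and $m=n$. Let $X$ be the set of points of $\E$ on two or more rich lines, so that $|X|\le2n/L^2$. To each $x\in\E$ we attach three subsets of $\E$. The first is
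\[S_0(x):=\E\cap(x+V).\]
If $x$ lies on exactly one rich line $\ell$, let $S_1(x)$ and $S_2(x)$ be the sets $S$ of Lemma \ref{geometry}(ii) for the two sides of $\ell$. Otherwise, let both be empty.

We next choose a scale. Let $Y_i$ be the set of $x\in\E$ for which at least one of the three sets has size in $(\eta_{i+1}n,\eta_in]$. A point belongs to at most three of the sets $Y_i$, so we can fix $0\le i<I$ with $|Y_i|\le3n/I$. Write $\beta=\beta_i$ and $\delta=\eta_{i+1}$, and note that $\tau\le\delta\le\eta_i/2$. By the choice of $\beta$, the set
\[A:=\{a\in G\colon|\E\cap D(a,4r_\beta(a))|\le\eta_in/2\}\]
has at least $c_1n/2$ points.

Let $a\in A$ and $x\in N_\beta(a)\setminus Y_i$. The set $H_a\cup D(a,4|a-x|)$ contains at most $\tau n+\eta_in/2\le\eta_in$ points of $\E$. By Lemma \ref{geometry}, it contains $S_0(x)$, and it contains $S_j(x)$ if $j\in\{1,2\}$ and $a\in S_j(x)$. Since $x\notin Y_i$, it follows that
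\begin{equation}\label{small}
|S_0(x)|\le\delta n,\qquad\text{and}\qquad |S_j(x)|\le\delta n\quad\text{whenever } a\in S_j(x).
\end{equation}

Consider the full circles with centre $a\in A$ and radius at most $r_\beta(a)$. By \eqref{mostfull}, their number is at least
\[\frac{|A|(\beta n-1)-o(n^2)}{3}\ge\frac{c_1\beta n^2}{7}.\]
By Lemma \ref{degree} and \eqref{LI}, at most $7\beta n|X\cup Y_i|\le c_1\beta n^2/14$ of them contain a point of $X\cup Y_i$. The remaining circles form a family $\CC$ with
\begin{equation}\label{lower}
|\CC|\ge\frac{c_1\beta n^2}{14}.
\end{equation}
We now bound $|\CC|$ from above. Take a circle of $\CC$, and let $a$ be its centre.

{\bf Case $1$:} One of its three points lies in $H_a$. There are at most $\tau n^2\le\delta n^2$ such circles.

{\bf Case $2$:} One of its three points $x$ satisfies $a\in S_0(x)$. By \eqref{small}, there are at most $\delta n^2$ choices for $(x,a)$, and hence at most $\delta n^2$ such circles.

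Suppose that neither case occurs. Then each of the three points $x$ satisfies $x-a\notin V$ and $a-x\notin V$, so $x-a$ makes an angle of less than $30^\circ$ with $(1,0)$ or with $(-1,0)$. Two of the points, say $x$ and $y$, correspond to the same one of these two vectors. The angle between $x-a$ and $y-a$ is less than $60^\circ$, so $|x-y|<|a-x|$. In particular, $a$ is not on the line $xy$. Moreover, $y-x$ is perpendicular to $(x-a)+(y-a)$, so it makes an angle of less than $30^\circ$ with the vertical axis. We name the two points so that $y-x\in V$. Then $y\in S_0(x)$, and \eqref{witness} holds.

{\bf Case $3$:} The line $xy$ is rich. Since $x\notin X$, it is the only rich line through $x$, and so $a\in S_1(x)\cup S_2(x)$. By \eqref{small}, there are at most $2\delta n^2$ choices for $(x,a)$, and hence at most $2\delta n^2$ such circles.

{\bf Case $4$:} The line $xy$ is not rich. Let $\PP$ be the set of all pairs $\{x,y\}$ arising in this case. Each has $y\in S_0(x)$ and $|S_0(x)|\le\delta n$, so $|\PP|\le\delta n^2$. By Lemma \ref{triangles}, the number of such circles is at most
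\[T(A,\PP)\ll_L\delta^{1/3}n^2+n^{3/2}.\]

Adding the four cases gives $|\CC|\le C\delta^{1/3}n^2$ for large $n$. By \eqref{eta}, this contradicts \eqref{lower}, so there is no extremal sequence. $\hfill\square$

\paragraph{Proof of Corollary \ref{pinned}:}
Let $s_a$ be the number of deficient circles with centre $a$. Counting the points on the circles around $a$ gives $n-1\le3|\Delta_a(\E)|-s_a$. We have $s_a\le n$, and $\sum_as_a\ge cn^2$ by Theorem \ref{main}. Hence at least $cn/2$ points $a$ have $s_a\ge cn/2$. For large $n$, each of them satisfies
\[|\Delta_a(\E)|\ge\frac{n-1}{3}+\frac{cn}{6}\ge\left(\frac13+\frac c7\right)n.\]
We may therefore take $c'=c/7$. $\hfill\square$

\section{Proof of Theorem \ref{shallow}}\label{secshallow}

Let $k=\lfloor\tau n\rfloor$, where $n$ is large. For $a\in\E$, define
\[F_a:=\big\{x\in\E\colon |\{y\in\E\colon|a-y|\ge|a-x|\}|\le k\big\}.\]
Thus $F_a$ consists of the points of $\E$ outside some closed disk with centre $a$. Since a circle contains at most three points of $\E$, we have $k-2\le|F_a|\le k$.

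Let $U=\bigcup_{a\in\E}F_a$. If $x\in F_a$, then every point $y$ of the half-plane $(y-x)\cdot(x-a)\ge0$ satisfies $|a-y|\ge|a-x|$. This half-plane has $x$ on its boundary and contains at most $k$ points of $\E$. It is therefore enough to prove that $|U|\gg n$.

Call two distinct points of $U$ \textit{adjacent} if they belong to a common set $F_a$. The following lemma is an instance of the random sampling method of Clarkson and Shor \cite{CS}.

\bigskip
\begin{lemma}\label{order}
The set $U$ can be ordered so that each point is adjacent to at most $18k$ later points.
\end{lemma}
\begin{proof}
Let $U'\subset U$ be nonempty, and let $M$ be the number of adjacent pairs in $U'$. Form $R\subset U'$ by keeping each point independently with probability $1/k$. The lifting $x\mapsto(x,|x|^2)$ sends $R$ to the vertex set of a convex polytope of dimension at most three, which has at most $3|R|$ edges. The points outside a closed disk are exactly those whose lifts lie in a certain open half-space.

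The vertices of a polytope in an open half-space induce a connected subgraph of its graph. Indeed, each of them is joined by a monotone path to the face that is farthest into the half-space, and the graph of that face is connected. It follows that $\{x,y\}$ lifts to an edge whenever $F_a\cap R=\{x,y\}$. For a given adjacent pair in $U'$ and a given set $F_a$ containing it, this event has probability at least
\[k^{-2}(1-1/k)^{k-2}\ge\frac{1}{3k^2}.\]
Taking expectations gives $M/(3k^2)\le3|U'|/k$, that is, $M\le9k|U'|$. So every nonempty $U'\subset U$ has a point adjacent to at most $18k$ points of $U'$. Removing such points one at a time gives the order.
\end{proof}

\paragraph{Proof of Theorem \ref{shallow}:}
Fix the order of Lemma \ref{order}, and put $h=\lfloor k/10\rfloor$. Let $F_a'$ consist of the first $h$ points of $F_a$. For $v\in U$, let $B_v$ be the set of later points adjacent to $v$, and let $A_v=\{a\in\E\colon v\in F_a'\}$. Then
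\[|B_v|\le18k,\qquad\sum_{v\in U}|A_v|=hn.\]
Let $M_v$ be the number of full circles with centre in $A_v$ whose three points lie in $B_v$.

As before, let $s_a$ be the number of deficient circles with centre $a$. At least $(k-2-2s_a)/3$ full circles with centre $a$ have their three points in $F_a$, and at most $h$ of them meet $F_a'$. Each of the others is counted by $M_v$ for every $v\in F_a'$, because $F_a\setminus F_a'\subset B_v$. Since $\sum_as_a=o(n^2)$ and $\tau$ is fixed, for large $n$ we get
\begin{equation}\label{Mlower}
\sum_{v\in U}M_v\ge h\sum_{a\in\E}\left(\frac{k-2-2s_a}{3}-h\right)\ge h\left(\frac{7kn}{30}-o(n^2)\right)\ge\frac{hkn}{5}.
\end{equation}
On the other hand, Lemma \ref{circles}, applied to all pairs of $B_v$ with $m=18k$ and $L=20$, gives
\[M_v\le\frac{k|A_v|}{10}+O\left(|A_v|^{2/3}k^{4/3}+k^2+|A_v|\sqrt k\right).\]
The first terms add up to $hkn/10$. By \eqref{Mlower} and H\"older's inequality,
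\[hkn\ll(hn)^{2/3}|U|^{1/3}k^{4/3}+k^2|U|+hn\sqrt k.\]
Dividing by $hkn$ and using $h\gg k$, we obtain
\[1\ll\left(\frac{|U|}{n}\right)^{1/3}+\frac{|U|}{n}+\frac{1}{\sqrt k}\]
with an absolute implied constant. Since $k\to\infty$, it follows that $|U|\ge c_0n$ for large $n$, where $c_0>0$ is absolute. $\hfill\square$

\section{Proof of Theorem \ref{doubling}}\label{secdoubling}

Put $\theta=10^{-4}\eta$. Apply Lemma \ref{circles} with $A=B=\E$ and $m=n$, taking $L$ large and then $\gamma$ small. This gives $\gamma=\gamma(\eta,\epsilon)>0$ such that, for large $n$ and every set $\PP$ of at most $5\gamma n^2$ pairs,
\begin{equation}\label{sparse}
|\{\text{full circles with all three chords in }\PP\}|\le\frac{\theta^2\epsilon n^2}{8}.
\end{equation}
Choose $0<\beta<1$ with
\begin{equation}\label{beta}
\beta<\theta,\qquad\frac{3\cdot2^{10}\beta}{\gamma}\le\frac{\theta\epsilon}{2},
\end{equation}
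and write $r(a)=r_\beta(a)$. Let $W$ be the set of $a\in\E$ with $|\E\cap D(a,4r(a))|>\eta n$. We assume that $n$ is large and $|W|>\epsilon n$, and we contradict \eqref{sparse}.

Let $a\in W$. The disk $D(a,4r(a))$ is covered by $10^4$ squares of side $8r(a)/100$. Hence there is a set $Z_a\subset\E\cap D(a,4r(a))$ of diameter at most $r(a)/8$ with $|Z_a|\ge\theta n$. Since $\beta<\theta$, some point of $Z_a$ is at distance at least $r(a)$ from $a$. Therefore
\begin{equation}\label{cluster}
\frac78\,r(a)\le|a-z|\le4r(a)\qquad\text{for all } z\in Z_a.
\end{equation}
By averaging, we can fix $z\in\E$ such that $W':=\{a\in W\colon z\in Z_a\}$ has at least $\theta\epsilon n$ points. For $j\in\mathbb{Z}$, let
\[R_j:=\{x\in\E\colon2^j\le|x-z|<2^{j+1}\}.\]
These sets cover $W'$. If $a\in W'\cap R_j$, then $r(a)\ge2^{j-2}$ by \eqref{cluster}. The set $R_j$ is covered by $2^{10}$ squares of side $2^{j-3}$. Such a square has diameter less than $2^{j-2}$, so if it meets $W'\cap R_j$, then it contains fewer than $\beta n$ points of $\E$. Thus
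\begin{equation}\label{annulus}
|W'\cap R_j|\le2^{10}\beta n.
\end{equation}

Call an index $j$ \textit{heavy} if $|R_j|>\gamma n$. There are at most $1/\gamma$ heavy indices. Let $W''$ be the union of the sets $W'\cap R_j$ for which none of $j-1,j,j+1$ is heavy. By \eqref{annulus} and \eqref{beta}, we have $|W''|\ge\theta\epsilon n/2$.

Let $\PP$ be the set of pairs $\{x,y\}$ with $x\in R_j$ and $y\in R_{j'}$, where $|j-j'|\le2$ and neither index is heavy. Each point is in at most $5\gamma n$ such pairs, so $|\PP|\le5\gamma n^2$.

Take $a\in W''\cap R_j$ and $p\in Z_a$. By \eqref{cluster}, we have $p\ne a$ and $|p-z|\le r(a)/8\le|a-z|/7$. If $y\in\E$ lies on the circle with centre $p$ through $a$, then
\[\big||y-z|-|a-z|\big|\le2|p-z|\le\frac27|a-z|,\]
and so $y\in R_{j-1}\cup R_j\cup R_{j+1}$. Hence, if this circle is full, all three of its chords belong to $\PP$.

There are at least $\theta n|W''|\ge\theta^2\epsilon n^2/2$ choices for $(p,a)$. By \eqref{mostfull}, all but $o(n^2)$ of them give a full circle, and each circle arises at most three times. For large $n$, we obtain at least $\theta^2\epsilon n^2/7$ full circles with all three chords in $\PP$. This contradicts \eqref{sparse}, and so $|W|\le\epsilon n$. $\hfill\square$

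\begin{thebibliography}{99}

\bibitem{Bh} K. Bhowmick, \textit{A linear improvement of Szemer\'edi's $n/3$ bound for distinct distances}, arXiv:2612.37958 (2026).

\bibitem{Bl} T. F. Bloom, \textit{Erd\H{o}s Problem \#654}, \texttt{https://www.erdosproblems.com/654}.

\bibitem{CS} K. L. Clarkson and P. W. Shor, \textit{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{Du} A. Dumitrescu, \textit{On distinct distances from a vertex of a convex polygon}, Discrete Comput. Geom. \textbf{36} (2006), 503--509.

\bibitem{Er} P. Erd\H{o}s, \textit{Some combinatorial and metric problems in geometry}, in Intuitive Geometry (Si\'ofok, 1985), Colloq. Math. Soc. J\'anos Bolyai \textbf{48} (1987), 167--177.

\bibitem{EP} P. Erd\H{o}s and J. Pach, \textit{Variations on the theme of repeated distances}, Combinatorica \textbf{10} (1990), 261--269.

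\bibitem{Fe} T. Feng et al., \textit{Semi-autonomous mathematics discovery with Gemini: a case study on the Erd\H{o}s problems}, arXiv preprint (2026).

\bibitem{GK} L. Guth and N. H. Katz, \textit{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{IKP} A. Iosevich, D. Koh, and T. Pham, \textit{A new perspective on the distance problem over prime fields}, arXiv preprint (2019).

\bibitem{KT} N. H. Katz and G. Tardos, \textit{A new entropy inequality for the Erd\H{o}s distance problem}, in Towards a Theory of Geometric Graphs, Contemp. Math. \textbf{342} (2004), 119--126.

\bibitem{LP} B. Lund and G. Petridis, \textit{Bisectors and pinned distances}, Discrete Comput. Geom. \textbf{64} (2020), 995--1012.

\bibitem{LSZ} B. Lund, A. Sheffer, and F. de Zeeuw, \textit{Bisector energy and few distinct distances}, Discrete Comput. Geom. \textbf{56} (2016), 337--356.

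\bibitem{Mc} A. McKenna, \textit{Distinct distances in general position: an explicit improvement of the bound $n/3$}, aiXiv:2610.02806 (2026), as described in \cite{Bh}.

\bibitem{NPPZ} G. Nivasch, J. Pach, R. Pinchasi, and S. Zerbib, \textit{The number of distinct distances from a vertex of a convex polygon}, J. Comput. Geom. \textbf{4} (2013), 1--12.

\bibitem{OA} OpenAI, \textit{The weak pinned planar distance theorem}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \textit{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}
\end{document}
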